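\documentclass[10pt, conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title{Full Completeness for\\ Intersection Type Distributors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Intersection type distributors interpret a $\lambda$-term by the sets of its typing derivations. We determine which distributors arise in this way, for simple types and cartesian (idempotent) intersections. A family of distributors, indexed by sets of atoms, is called parametric if it respects the two logical relations generated by each function between atoms. We prove that the parametric families of a given type are equivalent to the presheaves on a category of normal resource terms. Those that also preserve totality are exactly the denotations of $\lambda$-terms. No correctness criterion is imposed on the model: linearity, acyclicity and the scoping of bound variables all follow from parametricity and subtyping.
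\end{abstract}

\section{Introduction}

\subsubsection{Derivations as Denotations}

An intersection type records the different ways in which a program uses its input \cite{cd}. Collecting the types of a term gives a denotational semantics. It is a Scott semantics when intersection is idempotent, and the relational semantics when it is not \cite{carv}. Both forget why a term has a type.

Olimpieri \cite{olim}, building on generalized species \cite{fghw}, replaced the relation ``$M$ has type $a$'' by a distributor. Its value at $a$ is the set of derivations of $M:a$, up to a congruence. Types form a category whose arrows witness subtyping, and $\beta$-reduction induces natural bijections. The construction depends on a \emph{resource monad}. The cartesian one, which allows copying and deleting, gives the proof-relevant form of idempotent intersection types; see also \cite{galal}.

\subsubsection{The Definability Problem}

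Once a semantics is sound, one asks which terms it identifies and which of its elements come from terms. For the linear resource monad, the first question is answered by B\"ohm trees \cite{kmo}. The second is the problem of \emph{full completeness} \cite{aj}.

At first sight distributors are badly placed to solve it. A type is a static object. It has no order of evaluation, and nothing in it says that a variable must be used inside its scope. Game semantics obtains definability by making these constraints part of the definition of a strategy \cite{ho}. We show that cartesian distributors need no such addition.

\subsubsection{Our Contribution}

Fix a simple type $\sigma$. The results can be summarized in four steps.
\begin{enumerate}
\item[(i)] Consider a distributor $F_A$ of type $\sigma$ for each countable set $A$ of atoms, with an action of relabellings. A function $h:A\to B$ gives two adjoint functors between $\Set^A$ and $\Set^B$, and each generates a logical relation. Call $F$ \emph{parametric} if it respects both (Section~\ref{sec:par}).
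\item[(ii)] Every parametric family decomposes as
\[ F(t)\;\cong\sum_{(s,\pi)\in\Run(t)}F(t_s). \]
Here $s$ is a normal resource term, $t_s$ is its principal non-idempotent type, and $\pi$ folds $t_s$ onto $t$ (Theorem~\ref{thm:dec}).
\item[(iii)] The coefficients $F(t_s)$ form a presheaf on a category $\Res_\sigma$ of resource terms. This gives an equivalence
\[ \Par_\sigma\;\simeq\;[\Res_\sigma^{o},\Set] \]
which accounts for all parametric families and all 2-cells between them (Theorem~\ref{thm:rep}).
\item[(iv)] A parametric family preserves totality if and only if it is the denotation of a $\lambda$-term. The term is unique up to $\beta\eta$, and the isomorphism is unique (Theorem~\ref{thm:full}).
\end{enumerate}
To our knowledge, (iv) is the first full completeness theorem for a distributor model of the $\lambda$-calculus.

The conclusions of \cite{olim} ask how the idempotent semantics relates to the non-idempotent one, to rigid approximants and to games. Steps (ii) and (iii) give an answer at simple types. Resource terms do not occur in the definition of $\Par_\sigma$, yet they generate it freely under colimits.

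The proof uses the atoms to record a computation. One logical relation lets an atom remember the computation that produced it, and the other lets it remember where it was requested. Two rounds of this turn any type into types in which each atom has at most one occurrence of each polarity. Weakening then excludes the badly scoped ones.

Our theorems concern simple types and the cartesian resource monad. They do not characterize definability in the reflexive object of \cite{olim}, or for the other resource monads.

\subsubsection{Discussion of Related Work}

\begin{itemize}
\item[(i)] The closest result is the full definability theorem of Tsukada, Asada and Hirata for a profunctorial model \cite{tah}. As far as we know, it concerns multiplicative linear logic, without exponentials. The same restriction applies to the earlier theorems of Loader \cite{loader} and of Blute and Scott \cite{bs}. The idea of combining uniformity in the atoms with totality comes from this line of work.
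\item[(ii)] Parametricity is due to Reynolds \cite{rey}. Plotkin \cite{plot} and Jung and Tiuryn \cite{jt} characterize definable functionals by Kripke logical relations. Using a term algebra as base set, as we do in Lemma~\ref{lem:split}, goes back to Friedman \cite{fri}. Our relations have no Kripke structure, and we classify all invariant families, including the undefinable ones.
\item[(iii)] Ehrhard \cite{ehr} proved that the Scott model is the extensional collapse of the relational one. Clairambault \cite{clair} relates games to the Scott model, and the polarized factorization of Lemma~\ref{lem:fact} is an idea we take from that setting. Dal Lago and Olimpieri \cite{dlo} linearize idempotent derivations by rewriting. Theorem~\ref{thm:dec} linearizes semantic objects that come with no term or strategy.
\item[(iv)] Tsukada and Ong describe strategies as sheaves over plays \cite{to15} and identify plays with resource terms \cite{to16}. The links between these objects and species are developed in \cite{tao,cop}. Those works start from plays or terms. Here the same objects are derived from parametricity.
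\end{itemize}

\subsubsection{Outline}

Section~\ref{sec:back} recalls the model. Section~\ref{sec:par} defines parametric families and shows how to test them. Section~\ref{sec:lin} proves the decomposition, and Section~\ref{sec:full} the two completeness theorems. Section~\ref{sec:ex} gives examples.

\subsubsection{Notations}

We write $C^o$ for the opposite of a category, $[C,\Set]$ for its category of functors to sets, and $\sum$ for coproducts. Sets of atoms $A,B$ are countable and are viewed as discrete categories. Given $h:A\to B$, a \emph{lift} of $\beta\in B$ is an element of $h^{-1}(\beta)$. In a rooted tree, $v\preceq w$ means that $v$ is $w$ or an ancestor of $w$.

\section{Categorical Background}\label{sec:back}

We assume familiarity with coends. We use two standard facts \cite{arv}: a category with finite coproducts is sifted, and finite products of sets commute with sifted colimits.

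\subsection{Categories of Types}

For a category $C$, the objects of $SC$ are the finite families $u=(a_i)_{i\in I}$ of objects of $C$. A morphism $u\to(b_j)_{j\in J}$ is a function $f:J\to I$ together with morphisms $a_{f(j)}\to b_j$. Up to equivalence, $S$ is the cartesian resource monad. In $\sum_{a\in u}$ and $\prod_{a\in u}$, members of $u$ are counted with multiplicity.

Simple types are given by $\sigma::=o\mid\sigma\to\tau$. The intersection types over $A$ that refine $\sigma$ form the category $D_\sigma A$:
\[ D_oA=A,\qquad D_{\sigma\to\tau}A=(SD_\sigma A)^o\times D_\tau A. \]
We write $u\Rightarrow b$ for the pair $(u,b)$.

An \emph{element} of $\sigma$ over $A$ is a functor $D_\sigma A\to\Set$. Elements are applied by the formula
\[ (F\cdot X)(b)=\int^{u\in SD_\sigma A}F(u\Rightarrow b)\times\prod_{a\in u}X(a). \]
Application preserves all colimits in $F$ and sifted colimits in $X$. Put $\yo(a)=D_\sigma A(a,-)$ and $\yo(u)=\sum_{a\in u}\yo(a)$. The Yoneda lemma gives
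\begin{equation}\label{eq:yon}
\begin{aligned}
(F\cdot\yo(u))(b)&\cong F(u\Rightarrow b),\\
\yo(u\Rightarrow b)\cdot X&\cong\Big(\prod_{a\in u}X(a)\Big)\times\yo(b).
\end{aligned}
\end{equation}

\subsection{Change of Atoms}

A function $h:A\to B$ relabels types, giving a functor $h:D_\sigma A\to D_\sigma B$. Let $F'$ and $F$ be elements over $A$ and $B$. A \emph{map $\varphi:F'\to F$ over $h$} is a natural transformation $F'(a)\to F(ha)$. For example, relabelling gives a map $\yo(u)\to\yo(hu)$ over $h$.

Two maps $\varphi:F'\to F$ and $\psi:X'\to X$ over $h$ can be applied to each other. The map $\varphi\cdot\psi:F'\cdot X'\to F\cdot X$ sends the class of $(u,z,(x_a)_a)$ to the class of $(hu,\varphi z,(\psi x_a)_a)$.

\subsection{Denotations of Terms}

We consider simply typed $\lambda$-terms with finite formal sums, including the empty sum $0$. A term without sums is \emph{pure}. Given an environment $\xi$ of elements over $A$, put
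\begin{gather*}
\sem{x}_\xi=\xi(x),\qquad \sem{MN}_\xi=\sem{M}_\xi\cdot\sem{N}_\xi,\\
\sem{\lambda x.M}_\xi(u\Rightarrow b)=\sem{M}_{\xi[x:=\yo(u)]}(b),
\end{gather*}
and interpret sums by coproducts. On environments of the form $x\mapsto\yo(u_x)$, these are the clauses of the cartesian system of \cite{olim}. Thus, for $M$ pure and closed, $\sem{M}(a)$ is the set of congruence classes of derivations of $M:a$ that refine its simple typing.

A map of environments $\psi:\xi'\to\xi$ over $h$ induces a map $\sem{M}_\psi:\sem{M}_{\xi'}\to\sem{M}_\xi$ over $h$, functorially. The abstraction case uses the maps $\yo(u)\to\yo(hu)$.

\begin{lemma}\label{lem:beta}
There is an isomorphism $\sem{\lambda x.M}_\xi\cdot X\cong\sem{M}_{\xi[x:=X]}$ that commutes with maps over any $h$.
\end{lemma}
\begin{proof}
A point of $\prod_{a\in u}X(a)$ is a natural transformation $\yo(u)\to X$. So the left-hand side is the colimit of $\sem{M}_{\xi[x:=\yo(u)]}$ over the category of these transformations. This category has finite coproducts, and the colimit of $\yo(u)$ over it is $X$. By induction on $M$, the functor $\sem{M}$ preserves sifted colimits of environments. Hence the comparison map out of the colimit is invertible. It commutes with maps over $h$ because $\sem{M}$ is functorial on them.
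\end{proof}

Together with \eqref{eq:yon}, this shows that $\beta\eta$-equal terms have isomorphic denotations, compatibly with change of atoms.

\section{Parametric Families}\label{sec:par}

\subsection{Logical Relations}

An element of $o$ over $A$ is an object of $\Set^A$. The function $h$ induces a restriction functor $h^*:\Set^B\to\Set^A$, with left adjoint $\Sigma_h$. We lift the relations $X'\cong h^*X$ and $\Sigma_hX'\cong X$ to all types in the usual way.

\begin{definition}
Let $\varphi:X'\to X$ be a map over $h$, at type $o$.
\begin{itemize}
\item It is \emph{cartesian} if $X'(\alpha)\to X(h\alpha)$ is bijective for all $\alpha$.
\item It is \emph{cocartesian} if $\sum_{h\alpha=\beta}X'(\alpha)\to X(\beta)$ is bijective for all $\beta$.
\end{itemize}
At type $\sigma\to\tau$, a map $\varphi$ over $h$ is \emph{(co)cartesian} if $\varphi\cdot\psi$ is (co)cartesian for every (co)cartesian $\psi$ over $h$.

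An element of $o$ is \emph{total} if all its values are singletons. An element $F$ of $\sigma\to\tau$ is \emph{total} if $F\cdot X$ is total for every total $X$.
\end{definition}

\begin{definition}
A \emph{family} of type $\sigma$ consists of an element $F_A$ over each $A$ and a map $F_h:F_A\to F_B$ over each $h:A\to B$, functorially in $h$. A morphism of families consists of natural transformations $F_A\to G_A$ that commute with these maps.

A family is \emph{parametric} if every $F_h$ is both cartesian and cocartesian. It is \emph{total} if every $F_A$ is total. We write $\Par_\sigma$ for the category of parametric families.
\end{definition}

We write $F(t)$ for $F_A(t)$ when $A$ is clear.

\begin{proposition}\label{prop:sound}
Pointwise colimits of parametric families are parametric. For every closed term $M$ the family $\sem{M}$ is parametric, and it is total if $M$ is pure.
\end{proposition}
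\begin{proof}
At type $o$, colimits of (co)cartesian maps over $h$ are (co)cartesian. The same follows at all types, because $(-)\cdot X$ preserves colimits.

By induction on $M$, if the components of $\psi$ are (co)cartesian then so is $\sem{M}_\psi$. Variables and applications are immediate. Sums are colimits, and abstractions are handled by Lemma~\ref{lem:beta}. The same induction, without sums, proves totality.
\end{proof}

\subsection{Types as Trees}

Let $\sigma=\sigma_1\to\dots\to\sigma_n\to o$. A type $t=u_1\Rightarrow\dots\Rightarrow u_n\Rightarrow\alpha$ refining $\sigma$ is a finite tree. Its root has \emph{label} $\alpha$, and the members of $u_i$ are its children of \emph{index} $i$. We identify a node with the type rooted at it. We write $d\in p$ when $d$ is a child of $p$, and $\ind(d)$ for its index.

Nodes of even depth are \emph{questions} and nodes of odd depth are \emph{calls}. Intuitively, a question asks the term for a result. A call is a way of using a variable, and its children are the questions that this use raises.

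In these terms, a morphism $a\to b$ is given as follows. The roots have the same label. Each call $p\in a$ is sent to a call $p'\in b$ with the same index and label. Each question $d'\in p'$ is sent back to a question $d\in p$ of the same index, together with a morphism $d\to d'$.

Maps of trees always preserve the root, parents and indices.

\begin{definition}
A \emph{folding} $\pi:a\to b$ over $h$ is a map of trees that acts by $h$ on labels and is bijective on the children of each call. A \emph{reindexing} $r:m\to a$ is a map of trees that preserves labels and is bijective on the children of each question.
\end{definition}

A folding gives a morphism $ha\to b$. Hence a map $\varphi:F'\to F$ over $h$ gives a function $\varphi(\pi):F'(a)\to F(b)$. For a family we write $F(\pi)$ for $F_h(\pi)$. A reindexing gives a morphism $a\to m$, hence a function $r^*:F(a)\to F(m)$. Both actions respect composition.

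\begin{lemma}\label{lem:fact}
\begin{enumerate}
\item Every morphism $g:ha\to b$ is induced by a reindexing $r:m\to a$ followed by a folding $\pi:m\to b$ over $h$.
\item Let $\pi:a\to b$ be a folding and $r:m\to b$ a reindexing. Label the pullback of trees $m'=a\times_bm$ as in $a$. Its projections are a reindexing $r':m'\to a$ and a folding $\pi':m'\to m$, and $r^*F(\pi)=F(\pi')r'^*$ for every family $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Build $m$ from the root. Each question of $m$ carries a question $c$ of $a$, a question $c'$ of $b$, and a morphism $hc\to c'$. At the root these are $a$, $b$ and $g$. Its calls are the pairs $(p,p')$, where $p\in c$ and $p'$ is the image of $p$. The children of $(p,p')$ are the questions $d'\in p'$, each with the question $d\in p$ and the morphism $hd\to d'$ assigned to it. Take labels from $a$. The two projections are $r$ and $\pi$.

(2) A child of a question of $m'$ is determined by its component in $a$, and a child of a call by its component in $m$. So $m'$ is the tree that (1) constructs for the composite $ha\to b\to m$.
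\end{proof}

We also need \emph{wide} types, in which a question may have countably many calls, while a call still has finitely many questions. Say that a finite subtree is \emph{closed} if it has the same root and contains all the children of each of its calls. For a wide type $t$, let $F(t)$ be the filtered colimit of $F(t_0)$ over its finite closed subtrees. Define $\yo(p)$ for a wide call in the same way. Foldings of wide types act on these colimits.

For $t$ refining $\sigma$, let $X_i^t$ be the sum of the $\yo(p)$ over the calls $p\in t$ of index $i$. Iterating \eqref{eq:yon} and taking filtered colimits gives
\begin{align}
F(t)&\cong(F\cdot X_1^t\cdots X_n^t)(\alpha),\label{eq:eval}\\
(X_i^t\cdot K_1\cdots K_l)(\alpha')&\cong\sum_{p}\prod_{d\in p}K_{\ind(d)}(d).\label{eq:call}
\end{align}
Here $\alpha$ is the label of the root, $l$ is the arity of $\sigma_i$, and $p$ ranges over the calls of the root with index $i$ and label $\alpha'$.

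Both formulas are natural in the elements, including for maps over $h$. They are also natural for morphisms of finite types and for foldings. In particular, a folding $t'\to t$ over $h$ gives maps $X_i^{t'}\to X_i^t$ over $h$.

\subsection{Testing a Family}

We describe three kinds of types whose arguments $X_i^t$ satisfy the three logical predicates. Fix $h:A\to B$.

A folding $\pi:t'\to t$ over $h$ is a \emph{covering} if the following holds. For every question $c$ of $t'$, every call $p\in\pi c$ and every lift $\alpha$ of the label of $p$, exactly one call of $c$ has image $p$ and label $\alpha$.

An \emph{algebra} $\ell$ for a type $t$ over $B$ lifts labels from the bottom up. To each call $p$ of $t$ and each family $\vec\alpha=(\alpha_d)_{d\in p}$ of lifts of the labels of its children, it assigns a lift $\ell(p,\vec\alpha)$ of the label of $p$.

Given $\ell$, a question $c$ of $t$ and a lift $\alpha$ of its label, define a wide type $c[\alpha]$ over $A$ recursively. Its root has label $\alpha$ and has one call for each pair $(p,\vec\alpha)$ with $p\in c$. This call has the index of $p$, the label $\ell(p,\vec\alpha)$, and the children $d[\alpha_d]$ for $d\in p$. Forgetting the lifts is a folding $c[\alpha]\to c$.

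Finally, a type over $A$ is \emph{complete} if each question has exactly one call for each possible index and each label in $A$.

\begin{lemma}\label{lem:test}
Let $\varphi:F'\to F$ be a map over $h$.
\begin{enumerate}
\item If $\varphi$ is cartesian and $\pi:t'\to t$ is a covering, then $\varphi(\pi):F'(t')\to F(t)$ is bijective.
\item If $\varphi$ is cocartesian and $\ell$ is an algebra for $t$, then $\sum_\alpha F'(t[\alpha])\to F(t)$ is bijective. Here $\alpha$ ranges over the lifts of the label of the root.
\item If $F$ is total and $t$ is complete, then $F(t)$ is a singleton.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $\sigma$. By \eqref{eq:eval}, it suffices in each case to show that the arguments satisfy the corresponding predicate.

(1) Let $\psi_i:X_i^{t'}\to X_i^t$ be induced by $\pi$, and let $\chi_j:K_j'\to K_j$ be cartesian. By \eqref{eq:call}, the component of $\psi_i\cdot\chi_1\cdots\chi_l$ at $\alpha$ is
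\[ \sum_{p'}\prod_{d'\in p'}K'_{\ind(d')}(d')\longrightarrow\sum_{p}\prod_{d\in p}K_{\ind(d)}(d), \]
where $p'$ has label $\alpha$ and $p$ has label $h\alpha$. The covering matches the calls $p'$ bijectively with the calls $p$, and their children bijectively as well. Each restriction $d'\to d$ is a covering. By induction the map is bijective on every factor, so $\psi_i$ is cartesian.

(2) The element $X_i^{t[\alpha]}$ and its map $\psi_i$ to $X_i^t$ do not depend on $\alpha$. Let $\chi_j:K_j'\to K_j$ be cocartesian. Summing \eqref{eq:call} over all lifts of an atom $\beta$ gives
\[ \sum_p\sum_{\vec\alpha}\prod_{d\in p}K'_{\ind(d)}(d[\alpha_d])\cong\sum_p\prod_{d\in p}\sum_{\alpha_d}K'_{\ind(d)}(d[\alpha_d]), \]
where $p$ has index $i$ and label $\beta$. By induction each inner sum on the right maps bijectively to $K_{\ind(d)}(d)$. So $\psi_i$ is cocartesian.

(3) For total $K_j$, the sum in \eqref{eq:call} has one summand. Its factors are singletons by induction, so $X_i^t$ is total.
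\end{proof}

\section{Linearization}\label{sec:lin}

From now on, types are finite unless stated otherwise.

\subsection{Resource Terms and Runs}

A \emph{resource term} of type $\sigma_1\to\dots\to\sigma_n\to o$ has the form
\[ \lambda x_1\dots x_n.\;y\,\bar s_1\cdots\bar s_l, \]
where $y$ is a variable of type $\tau_1\to\dots\to\tau_l\to o$ and each \emph{bag} $\bar s_i$ is a finite family of resource terms of type $\tau_i$. Thus our resource terms are $\eta$-long and normal.

A closed resource term $s$ is a finite tree. Its \emph{positions} are the occurrences of subterms of the displayed form. We write $|s|$ for the set of positions and $\varepsilon$ for the root. The children of index $i$ of a position are the members of its $i$-th bag. The head variable at a position $v$ is bound at a position $\bind(v)\preceq v$.

\begin{definition}
The objects of $\Res_\sigma$ are the closed resource terms of type $\sigma$. A morphism $g:s'\to s$ is a map of trees that preserves head variables. That is, if the head of $v$ is the $k$-th variable bound at $w$, then the head of $gv$ is the $k$-th variable bound at $gw$.
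\end{definition}

We read a resource term as a term with sums by adding up the members of each bag. The pure $\eta$-long normal forms are the resource terms whose bags are all singletons.

The \emph{principal type} $t_s$ is a type over $|s|$. It has one question and one call labelled $v$ for each position $v$. The root is the question $\varepsilon$. The call $v$ is a child of the question $\bind(v)$, with the index of its head variable. The children of the call $v$ are the questions labelled by the children of $v$, with their indices.

\begin{definition}
A \emph{run} of a type $t$ is an isomorphism class of pairs $(s,\pi)$, where $s\in\Res_\sigma$ and $\pi:t_s\to t$ is a folding over some function. We write $\Run(t)$ for the set of runs.
\end{definition}

\subsection{Traces}

A \emph{trace} of $t$ is a finite tree $\tau=p(\tau_d)_{d\in p}$, defined inductively. Here $p$ is any call of $t$, and $\tau_d$ is a trace with the same label as $d$. The label of $\tau$ is that of $p$. A trace is \emph{rooted} if its label is that of the root of $t$.

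Each position $v$ of a rooted trace carries a call $p_v$ and a question $q_v$ of $t$, with equal labels. The question $q_\varepsilon$ is the root. The children of $v$ are written $vd$ for $d\in p_v$, and $q_{vd}=d$.

A trace ignores binding. Unfolding the definitions, a run is the same as a rooted trace $\tau$ together with a function $j:|\tau|\to|\tau|$ such that
\begin{equation}\label{eq:run}
j(v)\preceq v\quad\text{and}\quad p_v\in q_{j(v)}.
\end{equation}
Indeed, $j$ is $\bind$, and $\pi$ sends the call $v$ to $p_v$ and the question $v$ to $q_v$. In particular, a pair $(s,\pi)$ has no nontrivial automorphism.

To a rooted trace $\tau$ we attach a type $t_\tau$ over $|\tau|$. Its root has label $\varepsilon$. A question labelled $w$ has one call labelled $v$ for each position $v$ with $p_v\in q_w$. A call labelled $v$ has one question labelled $vd$ for each $d\in p_v$. Indices are those of $p_v$ and $d$.

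Sending questions labelled $w$ to $q_w$ and calls labelled $v$ to $p_v$ gives a folding $\pi_\tau:t_\tau\to t$. The tree $t_\tau$ is finitely branching and no deeper than $t$, so it is finite.

\begin{lemma}\label{lem:split}
For $F$ parametric, the functions $F(\pi_\tau)$ form a bijection $\sum_\tau F(t_\tau)\to F(t)$, where $\tau$ ranges over the rooted traces. In particular, $F(t)$ is empty if $t$ has no rooted trace.
\end{lemma}
\begin{proof}
Let $A$ be the countable set of all traces of $t$, and let $h$ send a trace to its label. Then $\ell(p,(\tau_d)_d)=p(\tau_d)_d$ is an algebra for $t$. Since $F_h$ is cocartesian, Lemma~\ref{lem:test}(2) gives $\sum_\tau F(t[\tau])\cong F(t)$.

Fix $\tau$, and let $k:|\tau|\to A$ send $v$ to the subtrace $\tau_v$ at $v$. The folding $\pi_\tau$ factors through a folding $t_\tau\to t[\tau]$ over $k$, which sends a call labelled $v$ to $(p_v,(\tau_{vd})_d)$.

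This folding is a covering. Let $c$ be a question labelled $w$, let $(p,\vec\tau)$ be a call of its image, and let $v$ be a position with $\tau_v=p(\vec\tau)$. Then $p_v=p\in q_w$. So $c$ has exactly one call labelled $v$, and this call is sent to $(p,\vec\tau)$. Since $F_k$ is cartesian, Lemma~\ref{lem:test}(1) gives $F(t_\tau)\cong F(t[\tau])$.
\end{proof}

\subsection{The Decomposition Theorem}

\begin{theorem}\label{thm:dec}
For every parametric family $F$ and every type $t$, the functions $F(\pi)$ form a bijection
\[ \sum_{(s,\pi)\in\Run(t)}F(t_s)\longrightarrow F(t). \]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:split} to $t$, and then again to each $u=t_\tau$. This expresses $F(t)$ as a sum of sets $F(u_\gamma)$, where $\gamma$ is a rooted trace of $u$. We identify the nonempty summands.

\emph{Linearity.} A rooted trace of $u$ starts with a call labelled $\varepsilon$. It continues with calls labelled by the children of $\varepsilon$, and so on. Hence it has the same positions as $\tau$, and amounts to choosing a call $\gamma(v)$ of $u$ labelled $v$ for each $v\in|\tau|$.

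Let $q'_w$ be the question of $u$ carried by the position $w$ of $\gamma$. It has label $w$, so these questions are distinct. Define a partial function $j$ by setting $j(v)=w$ when $\gamma(v)\in q'_w$.

In $u_\gamma$, the parent of a call labelled $v$ has label $j(v)$, and the parent of a question labelled $vd$ has label $v$. Siblings have distinct labels, and only the root is a question labelled $\varepsilon$. By induction on depth, each label occurs on at most one question and at most one call.

Suppose now that $F(u_\gamma)\neq\emptyset$. By Lemma~\ref{lem:split}, $u_\gamma$ has a rooted trace. So every position labels a call of $u_\gamma$, and $j$ is total.

\emph{Scope.} We claim that $j(v)\preceq v$ for all $v$. Suppose this fails for $v$, so that in particular $j(v)\neq\varepsilon$. Let $m$ be $u_\gamma$ with the question $j(v)$ and its subtree removed. The inclusion $m\to u_\gamma$ is a reindexing, so $F(m)\neq\emptyset$. By Lemma~\ref{lem:split}, $m$ has a rooted trace.

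Every call of $m$ keeps all its children, except possibly the question $j(v)$. That label is not on the path from $\varepsilon$ to $v$. By induction along this path, the trace contains a call labelled $v$. But the only such call was a child of the question $j(v)$, and it has been removed. This contradiction proves the claim.

\emph{Indexing by runs.} Applying $\pi_\tau$ to $\gamma(v)\in q'_{j(v)}$ gives $p_v\in q_{j(v)}$. Thus $(\tau,j)$ satisfies \eqref{eq:run} and is a run $(s,\pi)$. The description of $u_\gamma$ above shows that it is $t_s$, and the composite folding $u_\gamma\to u\to t$ is $\pi$.

Conversely, each run $(\tau,j)$ comes from exactly one $\gamma$. By induction on $v$, the question $q'_{j(v)}$ is determined by the values of $\gamma$ at proper ancestors of $v$. Then $\gamma(v)$ must be its unique call labelled $v$, which exists by \eqref{eq:run}. So the summands that correspond to runs occur once each, and all other summands are empty.
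\end{proof}

\section{Full Completeness}\label{sec:full}

\subsection{The Presheaf of Coefficients}

Fix a parametric family $F$. We show that its coefficients $F(t_s)$ carry an action of $\Res_\sigma$. The action comes from reindexings.

\begin{lemma}\label{lem:unique}
If $r:m\to t_s$ is a reindexing, then $m$ has exactly one run $(s',\pi)$. The function $|s'|\to|s|$ underlying $\pi$ is a morphism of $\Res_\sigma$.
\end{lemma}
\begin{proof}
Construct a run from the root. Consider a position whose question has label $w$. Inductively, the positions on the path to it are labelled by the positions on the path from $\varepsilon$ to $w$ in $s$.

Its call must have label $w$, so it lies over the call $w$ of $t_s$. Its binder must therefore be the unique position on the path with label $\bind(w)$. The question at that position has exactly one call over the call $w$, because $r$ is a reindexing. So there is exactly one possible choice. The children of the chosen call are labelled by children of $w$. The construction therefore terminates, and it preserves head variables.
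\end{proof}

A \emph{presentation} of a morphism $g:s'\to s$ is a pair $(r,\pi)$ of a reindexing $r:m\to t_s$ and a folding $\pi:t_{s'}\to m$ over $g$. By Lemma~\ref{lem:unique} and Theorem~\ref{thm:dec}, $F(\pi)$ is bijective. So the presentation defines a function
\[ F\langle r,\pi\rangle=F(\pi)^{-1}r^*:F(t_s)\to F(t_{s'}). \]

Presentations compose as follows. Let $r_1:m_1\to m$ be a further reindexing. Let $r_1':m_1'\to t_{s'}$ and $\pi':m_1'\to m_1$ be the projections of its pullback along $\pi$. If $(r_1',\pi_1)$ presents $e$, then $(rr_1,\pi'\pi_1)$ presents $ge$. By Lemma~\ref{lem:fact}(2),
\begin{equation}\label{eq:comp}
F\langle rr_1,\pi'\pi_1\rangle=F\langle r_1',\pi_1\rangle\circ F\langle r,\pi\rangle.
\end{equation}

Some morphisms have no presentation, because a reindexing cannot treat two uses of the same call differently. We therefore proceed one depth at a time.

\begin{proposition}\label{prop:coef}
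There is a unique presheaf $\widehat F$ on $\Res_\sigma$ such that $\widehat F(s)=F(t_s)$ and $\widehat F(g)=F\langle r,\pi\rangle$ whenever $(r,\pi)$ presents $g$.
\end{proposition}
\begin{proof}
Say that a morphism \emph{has level $i$} if it is bijective on the children of every position of depth other than $i$. For types labelled by positions, say that a reindexing has level $i$ if it is bijective on the children of every call whose label has depth other than $i$.

Along a branch of $t_s$, the depths of the labels of calls strictly increase. Hence a level $i$ reindexing of $t_s$ is given, up to isomorphism, by the following data: for each position $v$ of depth $i$, a finite set with a function to the children of $v$. The same data describe a level $i$ morphism into $s$. So a level $i$ morphism $e$ has a presentation by a level $i$ reindexing, unique up to isomorphism. Let $\widehat F(e)$ be the associated function. This definition is compatible with composing $e$ with isomorphisms.

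\emph{Definition on all morphisms.} Let $g:s'\to s$, and let $N$ be at least the depth of $s$. Obtain $s_i$ from $s'$ by replacing the subtree at each position $v$ of depth $i$ by the subtree of $s$ at $gv$. Then $s_0\cong s$ and $s_{N+1}=s'$. This gives a factorization $g=e_0\cdots e_N$, where $e_i:s_{i+1}\to s_i$ has level $i$. Such a factorization is unique up to isomorphisms of the intermediate terms. We must put
\[ \widehat F(g)=\widehat F(e_N)\circ\dots\circ\widehat F(e_0). \]

\emph{Agreement with presentations.} Let $(r,\pi)$ present $g$, with $r:m\to t_s$. Obtain $m_i$ from $m$ by replacing each topmost call whose label has depth at least $i$, together with its subtree, by its image in $t_s$. This gives $r=r_0\cdots r_N$, where $r_i:m_{i+1}\to m_i$ has level $i$.

Morphisms preserve depth, so the pullback of $r_i$ along the run of $m_i$ again has level $i$. It presents a morphism of level $i$. Applying \eqref{eq:comp} repeatedly, we express $F\langle r,\pi\rangle$ through a factorization of $g$ by increasing levels. Hence $F\langle r,\pi\rangle=\widehat F(g)$.

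\emph{Functoriality.} Let $e':s'\to s$ have level $j$, and let $e:s''\to s'$ have level $i\le j$. Let $(r,\pi)$ be the level $j$ presentation of $e'$, with $r:m\to t_s$. The folding $\pi$ matches the positions of $s'$ of depth $i$ bijectively with the calls of $m$ whose labels have depth $i$. It also matches their children.

So the data of $e$ define a level $i$ reindexing of $m$, whose pullback along $\pi$ presents $e$. By \eqref{eq:comp} and the previous paragraph,
\[ \widehat F(e'e)=\widehat F(e)\circ\widehat F(e'). \]
If $i=j$, then $e'e$ has level $i$. If $i<j$, then its factorization consists of a factor of level $i$ and a factor of level $j$, in increasing order.

Consequently, adjacent factors in any word of morphisms with levels can be merged or exchanged until the levels increase. These moves change neither the composite in $\Res_\sigma$ nor the composite function. This proves functoriality.
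\end{proof}

\subsection{The Representation Theorem}

\begin{theorem}\label{thm:rep}
The functor $F\mapsto\widehat F$ is an equivalence
\[ \Par_\sigma\simeq[\Res_\sigma^o,\Set]. \]
It sends $\sem{s}$ to the representable presheaf $\Res_\sigma(-,s)$. In particular, every parametric family is a colimit of denotations of normal forms with sums.
\end{theorem}
\begin{proof}
A morphism of families commutes with foldings and reindexings, so it restricts to a morphism of presheaves. By Theorem~\ref{thm:dec} it is determined by this restriction. Thus the functor is faithful.

For fullness, let $\theta:\widehat F\to\widehat G$. Theorem~\ref{thm:dec} lets us define
\[ \theta_t(F(\pi)x)=G(\pi)(\theta_sx) \]
for each run $(s,\pi)$ of $t$ and each $x\in F(t_s)$. The choice of representative does not matter, since $\theta$ commutes with isomorphisms.

We check naturality for a relabelling $h$ followed by a morphism $k:ht\to u$. By Lemma~\ref{lem:fact}(1), the composite with $\pi$ is induced by a reindexing $r:m\to t_s$ and a folding $\pi':m\to u$. Let $(s',\pi_1)$ be the run of $m$, and let $g$ be the morphism presented by $(r,\pi_1)$. The image of $F(\pi)x$ in $F(u)$ is
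\[ F(\pi'\pi_1)\big(\widehat F(g)x\big). \]
The same formula holds for $G$, with the same $\pi'$, $\pi_1$ and $g$. So naturality follows from that of $\theta$.

Next we compute $\sem{s}$, which is parametric by Proposition~\ref{prop:sound}. By \eqref{eq:eval} and \eqref{eq:call}, a point of $\sem{s}(t)$ first chooses a call $p$ for the head variable of $s$, with the label of the root. For each $d\in p$, it then chooses a member of the bag of index $\ind(d)$, and a point of the denotation of that member at $d$. Iterating,
\begin{equation}\label{eq:rep}
\sem{s}(t)\cong\sum_{(s',\pi)\in\Run(t)}\Res_\sigma(s',s).
\end{equation}

By naturality of \eqref{eq:eval} and \eqref{eq:call}, a folding acts here by composition with $\pi$. A reindexing replaces the children of each call, and copies to each new child the choices made at its image. The type $t_{s'}$ has a single run by Lemma~\ref{lem:unique}, so $\sem{s}(t_{s'})\cong\Res_\sigma(s',s)$. Under this bijection a presentation of $g$ acts by precomposition with $g$. The uniqueness in Proposition~\ref{prop:coef} identifies $\widehat{\sem{s}}$ with $\Res_\sigma(-,s)$.

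Finally, every presheaf is a colimit of representables. By full faithfulness this diagram lifts to $\Par_\sigma$. Its pointwise colimit is parametric by Proposition~\ref{prop:sound}, and $F\mapsto\widehat F$ preserves pointwise colimits. So the functor is essentially surjective.
\end{proof}

\subsection{Total Families}

\begin{theorem}[Full completeness]\label{thm:full}
A family $F$ of type $\sigma$ is parametric and total if and only if $F\cong\sem{M}$ for a closed pure $\lambda$-term $M$ of type $\sigma$.

For closed pure terms $M$ and $N$, there is exactly one morphism $\sem{M}\to\sem{N}$ if $M=_{\beta\eta}N$, and there is none otherwise.
\end{theorem}
\begin{proof}
Denotations of pure terms are parametric and total by Proposition~\ref{prop:sound}. Conversely, let $F$ be parametric and total.

Take the type over a single atom in which every node has exactly one child of each possible index. It is complete, so $F$ has a point there by Lemma~\ref{lem:test}(3). By Theorem~\ref{thm:dec}, this point comes from some $x\in F(t_M)$, where $(M,\pi)$ is a run of that type. All bags of $M$ are singletons, so $M$ is a pure normal form. By Theorem~\ref{thm:rep} and the Yoneda lemma, $x$ gives a morphism $\theta:\sem{M}\to F$.

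Let $s$ be any resource term. Each label occurs on a single call of $t_s$. So we can extend $t_s$ to a complete type $t$ over $|s|$, by adding childless calls for the missing indices and labels. Both $\sem{M}(t)$ and $F(t)$ are singletons, hence $\theta_t$ is bijective.

By Theorem~\ref{thm:dec}, $\theta_t$ is the sum, over the runs of $t$, of the components of $\theta$ at principal types. Each of these components is therefore bijective. The inclusion $t_s\to t$ is a run, so $\theta$ is bijective at $t_s$. As $s$ was arbitrary, $\theta$ is an isomorphism.

For the last statement we may assume that $M$ and $N$ are $\eta$-long and normal. By Theorem~\ref{thm:rep}, the morphisms $\sem{M}\to\sem{N}$ correspond to $\Res_\sigma(M,N)$. Since all bags are singletons, this set contains only the identity if $M=N$, and is empty otherwise.
\end{proof}

\section{Worked Out Examples}\label{sec:ex}

\subsection{Example 1: Small Types}

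The type $o\to o$ has a single resource term. So its parametric families are the functors $X\mapsto K\times X$, for a constant set $K$, and only the identity is total.

Both logical relations are needed for this. The family $X\mapsto X\times X$ is cartesian and total, but it is not cocartesian for $2\to1$. The family $X\mapsto X\times\sum_\alpha X(\alpha)$ is cocartesian, but it is not cartesian for $2\to1$.

For $\sigma=(o\to o)\to o$, the category $\Res_\sigma$ consists of finite rooted trees and maps of trees. There is no pure term, hence no total parametric family. The terminal presheaf is the colimit of the representables at the paths. It corresponds to the least fixed point operator, the colimit of the families $\sem{\lambda f.f^n(0)}$.

\subsection{Example 2: Binding and Scope}

Let $\sigma=((o\to o)\to o)\to o$. Consider the type over one atom that is a single path: the root, a call $p$, a question, and a call $z$. The trace $p(p(z))$ satisfies \eqref{eq:run} in two ways. They give the two Kierstead terms
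\[ \lambda f.f(\lambda x.f(\lambda y.x))\quad\text{and}\quad\lambda f.f(\lambda x.f(\lambda y.y)). \]
The first round of splitting in Theorem~\ref{thm:dec} does not separate them. The second one does.

Now consider the ill-scoped expression $g\,(f(\lambda z.x))\,z$. It determines a type in which each atom labels one question and one call, and this type has a rooted trace. Nevertheless, every parametric family is empty on it. Subtyping allows $f$ to ignore its argument. This removes the call $z$ and leaves the second question of $g$ unanswered.

\subsection{Example 3: Counting Derivations}

Let $M$ be a pure normal form. The set $\Res_\sigma(s,M)$ is a singleton if $s$ belongs to the Taylor expansion $\mathcal T(M)$ of \cite{er}, and is empty otherwise. The group $\mathrm{Aut}(s)$ acts freely on the set $\mathrm{Fold}(t_s,t)$ of foldings. So \eqref{eq:rep} gives
\[ \#\,\sem{M}(t)=\sum_{s\in\mathcal T(M)}\frac{\#\,\mathrm{Fold}(t_s,t)}{\#\,\mathrm{Aut}(s)}. \]
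Thus idempotent derivations are counted by non-idempotent approximants, each weighted by the inverse of its number of symmetries.

\section{Conclusions}

\subsubsection{Results}

We characterized the cartesian intersection type distributors of simply typed terms among all families of distributors. Parametricity in the atoms selects exactly the colimits of normal resource terms, with their 2-cells. Totality then selects exactly the $\lambda$-terms. Along the way, every parametric idempotent family was shown to have a canonical non-idempotent expansion.

\subsubsection{Perspectives}

In the reflexive object of \cite{olim}, a type reveals how many arguments precede its atom, and a family can use this information. A definability theorem for the pure calculus will need a further condition, presumably about substituting types for atoms.

Our proof uses contraction to form foldings and weakening to obtain scope. We do not know which of the other resource monads give fully complete models. It is also natural to ask whether Theorem~\ref{thm:rep} extends to multiplicative exponential linear logic, with resource proof-nets in place of resource terms.

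\end{document}
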